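# A Short Proof of the General Transformation for External Graph Sketching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Farach-Colton, Jacob, Komlós, Tench and West proved that any vertex-based graph sketch can be built on disk, in the same asymptotic space, for roughly the I/O cost of permuting the input stream. Their proof partitions the vertices into groups, maintains a buffer for each group, handles buffer overflows, and treats small and large vertex sketches separately.

We prove the same theorem without these steps. Sort a batch of updates, cut it into RAM-sized pieces, and scan the range of vertex sketches that each piece spans. The ranges telescope, so one inequality covers every sketch size. Separately, we prove the accompanying lower bound without appealing to sparse matrix–vector multiplication.

## 1 Introduction

Graph sketches summarize a dynamic graph on $V$ vertices in $O(V\,\mathrm{polylog}\,V)$ words. This is often more than RAM can hold, and a sketch that is simply moved to disk pays for a random access on every update. Bender et al. [4] introduced the *external semi-streaming model* to study this problem. Their main theorem transforms any vertex-based sketch into one that ingests its stream I/O-efficiently. It underlies their algorithms for $k$-connectivity, minimum cut, cut sparsification and other problems.

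**The technical challenge.** Two quantities vary widely. A vertex sketch may be smaller than a block or larger than RAM, and a vertex may receive a single update or nearly all of them. An algorithm that reserves buffer space for particular vertices has to provide for each of these extremes.

> **Question 1.** Can one procedure, with one analysis, handle all sketch sizes and all degree distributions?

### 1.1 Overview of Results

It can, if the work is divided by *position in the sorted batch*, ignoring where one vertex ends and the next begins. Consecutive pieces of a sorted list span ranges that share at most one vertex. A batch therefore costs one scan of the whole sketch, plus one extra vertex sketch for each cut. This observation proves the main theorem of [4], stated below as Theorem 4.1.

Section 4.2, which is independent of that proof, gives a direct argument for the lower bound of [4].

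## 2 Preliminaries

**Vertex-based sketches.** The vertices are $0,\dots,V-1$. The input is a stream of $N$ edge insertions and deletions, each taking $O(1)$ words and seen once. A sketch is a collection of linear measurements of the graph, whose values we call ***counters***. It is ***vertex-based*** [7] if each counter belongs to a vertex and depends only on the edges at that vertex.

Each vertex has $\phi\ge1$ one-word counters, which form its ***vertex sketch***. Thus counter $j$ of vertex $v$ must end with the value
$$\sum_{\text{updates } s \text{ incident to } v} c_{v,j}(s),$$
where the ***contribution*** $c_{v,j}(s)$ is the signed coefficient of the updated edge. As in [4], contributions are computed from an update in RAM without I/O.

**External semi-streaming model.** RAM holds $M=o(V)$ words and disk holds $O(V\,\mathrm{polylog}\,V)$ words. One I/O transfers a block of $B=o(M)$ words, so reading or writing $x$ consecutive words costs $O(1+x/B)$ I/Os. We write $\mathrm{scan}(x)=x/B$ and
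$$L=\log_{M/B}(V\phi/B).$$
Note that $L\ge1$, since $V\phi\ge M$.

**Sorting.** The only outside result we use is external merge sort [1]. It sorts $n$ records of $O(1)$ words in $O\big(1+\frac nB\max\{1,\log_{M/B}\frac nB\}\big)$ I/Os and $O(n+B)$ space.

## 3 Detailed Discussion of Results

Table 1 lists the ingredients of the original proof [4, Sections 4.2 and 5] and of the proof given here.

| Ingredient | Bender et al. | This paper |
|---|---|---|
| Batches of $\Theta(V\phi)$ updates, one copy per endpoint | Yes | Yes |
| Reordering each batch by vertex | Yes | Yes |
| Vertex groups of size $\max\{1,B/\phi\}$ | Yes | No |
| An update buffer on disk for each group | Yes | No |
| Emptying full buffers in the middle of the reordering | Yes | No |
| Separate procedures for $\phi=o(M)$ and $\phi=\Omega(M)$ | Yes | No |

*Table 1: Ingredients of the two proofs.*

**Comparison to the original proof.** The batching comes from [4]. So does the idea of holding $\Theta(M)$ updates in RAM while counters are scanned, which is used there for one vertex at a time when $\phi=\Omega(M)$. Our change is to let the updates in RAM span any number of vertices and to bound the total length of the scans. This makes the last four rows of the table unnecessary.

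**Comparison of the guarantees.** The I/O and space bounds are the same as in [4] and hold in the worst case. The transformation is deterministic and computes exactly the counters of the given sketch. Its query procedure and success probability are therefore unchanged.

## 4 A General Transformation by Sorting and Sweeping

### 4.1 Sketching the Input Stream

Store the vertex sketches on disk in one array, in vertex order, initialized to zero. A ***record*** is a pair $(v,s)$, where $s$ is an update and $v$ is one of its endpoints. Choose $m=\Theta(M)$ so that $m$ records fit in half of RAM. Repeat the following until the stream ends.

1. **Collect.** Take the next $V\phi$ updates, or all that remain, and write both records of each to disk. These records form a ***batch***.
2. **Sort** the batch by vertex.
3. **Sweep.** Cut the sorted batch after every $m$th record. For each piece, load the piece into RAM and scan the array from the sketch of its first vertex through the sketch of its last. As counter $j$ of vertex $v$ passes through RAM, add $c_{v,j}(s)$ for every record $(v,s)$ in the piece.

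**Theorem 4.1** (Bender et al. [4]). *Every single-pass vertex-based sketch with vertex sketches of size $\phi$ can be computed from a stream of length $N$ in $O(V\phi)$ total space and*
$$O\left(\min\left(N,\ \frac NB\log_{M/B}\frac{V\phi}{B}\right)+\mathrm{scan}(N\phi/M)+\mathrm{scan}(V\phi)\right)$$
*I/Os.*

*Proof.* Each record lies in exactly one piece, and the scan for that piece covers its vertex. So every contribution is added exactly once. We store only the array and one batch, and both sorts below use linear space, so the space is $O(V\phi)$.

Consider a batch of $n\le2V\phi$ records. Collecting it costs $O(V\phi/B)$ I/Os.

Merge sort sorts it in $O(1+nL/B)$ I/Os. Bucket sort does so in $O(n+V/B)$ I/Os: clear a table of $V$ list heads, push each record onto the linked list of its vertex, then scan the table and output the lists. Using the cheaper of the two, sorting costs $O(n\min(1,L/B)+V/B)$.

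For the sweep, let $a_i$ and $b_i$ be the first and last vertex of piece $i$, for $1\le i\le t=\lceil n/m\rceil$. The batch is sorted, so $b_i\le a_{i+1}$. Hence the number of vertex sketches scanned is
$$\sum_{i=1}^{t}(b_i-a_i+1)\ \le\ (b_t-a_1)+t\ \le\ V+\frac nm. \tag{1}$$
Including the loading of the pieces, the sweep costs
$$O\left(t+\frac nB+\Big(V+\frac nm\Big)\frac{\phi}{B}\right)=O\left(\frac{V\phi}{B}+\frac{n\phi}{MB}\right).$$

There are at most $1+N/(V\phi)$ batches, and they contain $2N$ records in all. Summing over them, and counting the initialization of the array, gives
$$O\left(N\min\Big(1,\frac LB\Big)+\frac{N\phi}{MB}+\frac{V\phi}{B}+\frac NB\right).$$
The last term is at most the first because $L\ge1$. ∎

### 4.2 A Direct I/O Lower Bound

Bender et al. complement Theorem 4.1 with a lower bound. They obtain its first term by a reduction from sparse matrix–vector multiplication [3], and its second from the rounds of Hong and Kung [8]. We keep their argument for the second term. For the first, we apply the backward counting technique of [3] to the sketch itself, so that no theorem has to be imported.

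We use the atom model of [4, Section 5.1], with the RAM and disk sizes of Section 2. Contributions are formal symbols. A memory slot holds either an update or a partial sum for one counter; a sum that mixes counters could never be used. Updates arrive in RAM for free. In RAM, the algorithm may copy or erase atoms, generate a contribution from an update, and add partial sums. It must finally write all $V\phi$ counters to their fixed places on disk.

Call a counter ***live*** if some edge makes a nonzero contribution to it. To ***toggle*** an edge is to insert it if it is absent and delete it otherwise.

**Theorem 4.2.** *Suppose that $K$ counters are live and that every edge contributes to at least $\rho\ge1$ counters of each endpoint. In the atom model, the worst-case number $T$ of I/Os on streams of length $N$ satisfies*
$$T=\Omega\left(\min\left(N,\ \frac NB\log_{M/B}\frac KB\right)+\mathrm{scan}(N\rho/M)+\mathrm{scan}(V\phi)\right).$$

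*Proof.* Tracing a contribution back from the output gives a ***route***. From the arrival of its update onward, the route occupies one slot at a time. That slot holds first a copy of the update and later a partial sum for the counter.

*Scanning.* Writing the output takes $V\phi/B$ I/Os. Now toggle the edges $\{0,1\},\dots,\{0,V-1\}$ cyclically, and follow a route from each update of $\{0,v\}$ to a counter of $v$. The $V-1$ routes that start in one cycle occupy distinct slots, so all but $M$ of them move to disk during that cycle. Each full cycle therefore costs $\Omega(V/B)$ I/Os, and
$$T=\Omega\big((N+V\phi)/B\big). \tag{2}$$

*Rounds.* By (2), every execution can be cut into the same number $R=O(TB/M)$ of possibly empty rounds, each with at most $\lceil M/B\rceil$ I/Os and at most $M$ arrivals. Regard RAM as $\lceil M/B\rceil$ additional blocks. These blocks and the disk blocks accessed in a round are ***active*** in that round. There are at most $q=2\lceil M/B\rceil$ of them, with at most $qB\le4M$ slots. A route that starts during a round, or begins it in an active block, ends it in an active block. No other route moves.

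*The second term.* There are at least $N\rho$ pairs of an update and a counter to which it contributes. The route of each pair changes from an update to a partial sum in some round. In a given round this involves at most $5M$ updates, namely those that arrive or are initially in active blocks. It involves at most $4M$ counters, namely those with a partial sum in an active block at the end. Hence $N\rho\le20M^2R=O(TBM)$.

*The first term.* For each live counter $x$, fix an edge $e(x)$ that contributes to it. Given any sequence $x_1,\dots,x_N$ of live counters, run the algorithm on the stream that toggles $e(x_1),\dots,e(x_N)$. Follow only the route from update $i$ to $x_i$, for each $i$, and label it $x_i$. Routes that share a slot have the same label, so each block carries a set of at most $B$ labels.

We encode these sets at the round boundaries, from last to first. The final sets are determined by which labels occur, giving at most $2^K$ possibilities. To step back over a round, specify its active blocks and its number of arrivals, in $V^{O(q)}$ ways. After the round, the active blocks carry a known set of at most $qB$ labels. This set contains every label they carried before the round and the label of every arrival. So each arrival has at most $4M$ possible labels, and each active block has at most $\sum_{j\le B}\binom{qB}{j}\le(eq)^B$ possible earlier sets.

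The encoding determines $x_1,\dots,x_N$, so
$$K^N\le 2^K\,(4M)^N\,\big(V^{O(1)}(eq)^B\big)^{qR}.$$
Since $qR=O(T)$ and $K\le V\phi\le TB$, taking logarithms gives
$$N\log\frac{K}{4M}=O\left(T\Big(\log V+B\log\frac MB\Big)\right).$$
We have $K\ge V$ and $M=o(V)$. Thus $\log\frac K{4M}=\Theta(\log\frac KM)$ and $\log V\le\log\frac KM+\log\frac MB+\log B$. It follows that $T=\Omega\big(\min(N,\frac NB\log_{M/B}\frac KM)\big)$. Adding the bound $T=\Omega(N/B)$ from (2) replaces $K/M$ by $K/B$. ∎

The lower bound in [4] concerns vertex sketches with $\rho$ rows and $\tau$ columns, where $\phi=\rho\tau=O(\mathrm{polylog}\,V)$. The hash function is treated as fully random, and each edge contributes to column $j$ of a row with probability $2^{1-j}$. For $j\le\frac12\log_2V$, such a counter fails to be live with probability at most $e^{-\sqrt V}$. So with high probability either $K=V\phi$ or $K\ge V\lfloor\frac12\log_2V\rfloor$. In both cases $\log(K/B)=\Theta(\log(V\phi/B))$, and Theorem 4.2 gives the bound stated in [4].

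## 5 Related Work

**Sketches on disk.** Goswami et al. [6] adapt the count-min sketch to SSDs by keeping a buffer for each page. Tench et al. [11] buffer updates to ingest the connectivity sketch within the cost of sorting the stream and scanning the sketch. Bender et al. [4] sharpen this result and extend it to all vertex-based sketches. Theirs is the only earlier proof of Theorem 4.1 that we know of.

**Joins and sparse matrices.** The tools of Section 4.1 are classical. The sweep is a block nested-loop join between records and counters, with the inner scan restricted to the key range of the outer piece. Sorting and nested loops are combined in I/O-efficient join algorithms, for example by Hu and Yi [9]. Splitting a row-sorted list into equal pieces without regard to row boundaries is a standard way to balance parallel sparse matrix–vector multiplication [2, 10]. Our contribution is the observation that this splitting proves the whole transformation.

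## 6 Conclusion

The general transformation for vertex-based sketches follows from sorting and inequality (1). The three terms of its bound pay for sorting the batches, for rescanning one vertex sketch at each cut, and for initializing the array and sweeping the last batch. The proof never compares the size of a vertex sketch with $B$ or $M$, and it does not depend on how the updates are distributed among the vertices.
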